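\documentclass[reqno]{amsart}
\usepackage{amssymb,eucal}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\set{#1\mid#2}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SD}[1]{\ensuremath{(\mathrm{SD}_\vee^{#1})}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cld}{Cld}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\te}{\mathsf{e}}
\newcommand{\tg}{\mathsf{g}}
\newcommand{\tj}{\mathsf{j}}
\newcommand{\tk}{\mathsf{k}}
\newcommand{\tm}{\mathsf{m}}
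\newcommand{\tp}{\mathsf{p}}
\newcommand{\tq}{\mathsf{q}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\tu}{\mathsf{u}}
\newcommand{\tv}{\mathsf{v}}
\newcommand{\tw}{\mathsf{w}}
\newcommand{\tx}{\mathsf{x}}
\newcommand{\ty}{\mathsf{y}}
\newcommand{\tz}{\mathsf{z}}
\newcommand{\ox}{\overline{\mathsf{x}}}

\begin{document}

\title[The word problem for $n$-distributive lattices]{The word problem for $n$-distributive lattices is unsolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huhn introduced $n$-distributivity as a lattice-theoretical measure of dimension, and in 1985 he raised decision problems about it. Santocanale and Wehrung proved in 2013 that the variety of all $n$-distributive lattices is generated by its finite members, so that its free lattices have solvable word problem.

We prove that this fails as soon as one relation is imposed. For every $n\geq2$, there is an $n$-distributive lattice, presented by \emph{three generators and one relation}, whose word problem is unsolvable. None of the numbers two, three, and one can be lowered. It is also undecidable which equations follow from that relation in all \emph{finite} $n$-distributive lattices. In particular, the finite $n$-distributive lattices generate a quasivariety which is properly contained in the variety they generate and has no recursive axiomatization. Along the way, we embed every finitely generated $n$-distributive lattice into a three-generated one.
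\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a positive integer~$n$, a lattice is \emph{$n$-distributive} if it satisfies the identity
\begin{equation}\label{Eq:Dn}
\tx\wedge\bigvee_{i=0}^n\ty_i=\bigvee_{i=0}^n\Bigl(\tx\wedge\bigvee_{k\neq i}\ty_k\Bigr)\,.
\end{equation}
This concept is due to Huhn~\cite{Huhn72}. We denote by~$\cD_n$ the corresponding variety, so~$\cD_1$ consists of the distributive lattices. The identity~\eqref{Eq:Dn} is the equational form of Carath\'eodory's Theorem: the convex subsets of~$\mathbb{R}^n$ form a lattice which belongs to~$\cD_{n+1}$ but not to~$\cD_n$ (cf. Huhn~\cite{Huhn88}, Libkin~\cite{Libk95}).

The word problem is well understood for the other classical varieties of lattices. It is solvable for finitely presented lattices (McKinsey~\cite{McKi43}, Evans~\cite{Evan51}), and trivially so for distributive lattices. Hutchinson~\cite{Hutc73} and Lipshitz~\cite{Lips74} proved that it is unsolvable for finitely presented modular lattices. Hutchinson~\cite{Hutc77} then reached five generators and one relation, Freese~\cite{Free80} removed the relation, and Herrmann~\cite{Herr83} removed one generator. Those proofs rest on von Neumann's coordinatization, hence on the modular law.

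Decision problems for~$\cD_n$ go back to Huhn~\cite{Huhn85,Huhn88}. Solving two of his problems, Santocanale and Wehrung~\cite{SaWe13} proved that~$\cD_n$ is generated, as a variety, by its finite members, and they deduced that the word problem for \emph{free} $n$-distributive lattices is solvable. This leaves the following question, which to our knowledge has remained open for every $n\geq2$:
\begin{center}\em
Is the word problem for finitely presented $n$-distributive lattices solvable?
\end{center}
We answer it in the negative in Theorem~\ref{T:Main}: for every $n\geq2$, \emph{some lattice presented in~$\cD_n$ by three generators and one relation has unsolvable word problem}. This is optimal in each parameter. Indeed, finitely generated distributive lattices are finite, two-generated lattices are finite, and the case with no relation is solvable by~\cite{SaWe13}. The same relation yields an unsolvable problem over the \emph{finite} members of~$\cD_n$. It follows that the generation result of~\cite{SaWe13} does not extend from identities to quasi-identities (Corollary~\ref{C:Quasi}).

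Our proof starts from a finite simplicial complex~$\Delta$ with fundamental group~$G$. In Section~\ref{S:Terms} we attach to~$\Delta$ one lattice relation, and to each loop~$\alpha$ of~$\Delta$ a lattice term~$\tw(\alpha)$. In Section~\ref{S:Inv} we prove that in an $n$-distributive lattice, under that relation, the value of~$\tw(\alpha)$ depends only on the class of~$\alpha$ in~$G$ (Theorem~\ref{T:Inv}). In Section~\ref{S:Models} we construct $n$-distributive lattices in which these values detect whether that class is trivial.

The mechanism is easiest to see for $n=2$. Suppose that a join-irreducible element~$p$ lies below $x\vee x'$ and that $x\leq e\vee x''$. Then~$p$ lies below the join of two of the elements $e$, $x'$, $x''$. If the pairs containing~$e$ are excluded, then $p\leq x'\vee x''$. Thus the two members of a join-cover of~$p$ can be made to advance in turn along two neighboring loops, and~$p$ compares the places where they end. The idea of testing two independent processes against each other is familiar from games with imperfect information (cf. Peterson and Reif~\cite{PeRe79}).

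The lattices of Section~\ref{S:Models} all satisfy one of the join-semidistributivity identities of J\'onsson and Rival~\cite{JoRi79}. Hence there is also a finitely based variety of join-semidistributive lattices with unsolvable word problem (Corollary~\ref{C:SD}). The reduction to three generators is carried out in Section~\ref{S:Three}. Sorkin~\cite{Sork54} and Dean~\cite{Dean56} proved that every countable lattice embeds into a three-generated lattice; we show that for a finitely generated lattice, this can be done without leaving~$\cD_n$ (Corollary~\ref{C:Three}).

\section{Basic notation and terminology}\label{S:Basic}

An integer $n\geq2$ is fixed throughout the paper. Variables and lattice terms are written in sans serif. A \emph{relation} is an inequality $\tu\leq\tv$ between terms, that is, the equation $\tu\vee\tv=\tv$. An equation $\ts=\ttt$ \emph{follows from} that relation in a class of lattices if every lattice of the class satisfies the quasi-identity $\tu\leq\tv\Rightarrow\ts=\ttt$. The word problem for the lattice presented in a variety by given generators and that relation asks which equations, in those generators, follow from the relation in the variety.

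We shall use the terms of J\'onsson and Rival~\cite{JoRi79}, defined by
\[
\tq_0(\ta,\tb,\tc)=\tb\,,\qquad
\tq_{k+1}(\ta,\tb,\tc)=\tb\wedge\bigl(\ta\vee\tq_k(\ta,\tc,\tb)\bigr)\,.
\]
Every lattice satisfies $\tq_{k+1}\leq\tq_k$. The identity $\tq_k(\ta,\tb,\tc)\leq\ta\vee(\tb\wedge\tc)$, denoted by~\SD{k}, implies join-semidistributivity.

\subsection*{A consequence of $n$-distributivity}
For elements (or variables) $d_1,\dots,d_{n-2}$, we set $d=\bigvee_id_i$ and $d^{(i)}=\bigvee_{k\neq i}d_k$. Empty joins are simply omitted from all formulas. In particular, for $n=2$, every occurrence of~$d$ and every joinand indexed by~$i$ disappears.

\begin{lemma}\label{L:Pairs}
Let $s,d_1,\dots,d_{n-2},b_1,\dots,b_m$, with $m\geq2$, be elements of an $n$-distributive lattice, and set $b=\bigvee_kb_k$. Then
\[
s\wedge(d\vee b)=\bigvee_{i=1}^{n-2}\bigl(s\wedge(d^{(i)}\vee b)\bigr)\vee
\bigvee_{k<l}\bigl(s\wedge(d\vee b_k\vee b_l)\bigr)\,.
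\]
\end{lemma}

\begin{proof}
For a finite family $(y_k\mid k\in I)$ with $|I|\geq n$, the element $s\wedge\bigvee_{k\in I}y_k$ is the join of all $s\wedge\bigvee_{k\in J}y_k$ with $J\subseteq I$ and $|J|=n$. This follows by induction on~$|I|$, applying~\eqref{Eq:Dn} to~$n$ of the~$y_k$ and the join of the others. Now a choice of~$n$ entries among $d_1,\dots,d_{n-2},b_1,\dots,b_m$ either omits some~$d_i$ or consists of all the~$d_i$ and two of the~$b_k$.
\end{proof}

We shall call $s\wedge(d\vee b_k\vee b_l)$ the \emph{contribution} of the pair $b_k,b_l$.

\subsection*{Closure spaces}
A \emph{closure space} is a set~$Z$ with a closure operator~$\cl_Z$ such that $\cl_Z(\es)=\es$. Its closed subsets form a lattice~$\Cld Z$. We say that~$Z$ is \emph{$n$-ary} if for each $S\subseteq Z$, each element of~$\cl_Z(S)$ belongs to the closure of a subset of~$S$ with at most~$n$ elements. In that case $\Cld Z$ is $n$-distributive, because~$n$ elements of a union of $n+1$ sets lie in the union of~$n$ of those sets.

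\subsection*{Loops}
Let~$\Delta$ be a finite connected simplicial complex, viewed as the set of its faces, with a base vertex~$o$. An \emph{edge} is an ordered pair $(v,w)$ with $\set{v,w}\in\Delta$; we allow $v=w$. A \emph{walk} of length $m\geq0$ is a sequence $(v_0,\dots,v_m)$ of vertices in which each $(v_k,v_{k+1})$ is an edge. It is a \emph{loop} if $m\geq1$ and $v_0=v_m=o$. An \emph{elementary reduction} replaces three consecutive entries $v,w,v'$ of a loop by $v,v'$, provided that $\set{v,w,v'}\in\Delta$. The classes~$[\alpha]$ of loops, for the equivalence relation generated by elementary reductions, form a group under concatenation, the \emph{edge-path group} of~$\Delta$. Its unit is the class of $\iota=(o,o)$.

We need three facts from group theory.
\begin{itemize}
\item[(G1)] Every finitely presented group is the edge-path group of a finite connected simplicial complex (cf. Rotman~\cite[Chapter~11]{Rotm95}).
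\item[(G2)] Some finitely presented group has unsolvable word problem (Novikov and Boone, cf. \cite[Chapter~12]{Rotm95}).
\item[(G3)] There is a finitely presented group for which it is undecidable whether a word is trivial in every finite quotient (Slobodskoi~\cite{Slob81}; see also Bridson and Wilton~\cite[Section~2]{BrWi15}).
\end{itemize}

Loops $(v_0,\dots,v_m)$ and $(w_0,\dots,w_m)$ are \emph{contiguous} if $\set{v_k,v_{k+1},w_k,w_{k+1}}\in\Delta$ for all $k<m$. For a walk~$\alpha$ ending at~$o$, we denote by~$\alpha o$ the walk obtained by appending one more entry~$o$. Two loops are \emph{close} if they become contiguous after suitable numbers of entries~$o$ are appended to them. Every loop is close to itself.

\begin{lemma}\label{L:Close}
Any two equivalent loops are connected by a finite sequence of loops in which consecutive loops are close.
\end{lemma}

\begin{proof}
Let~$\beta$ arise from~$\alpha$ by reducing $v,w,v'$ to $v,v'$. Changing that entry~$w$ of~$\alpha$ to~$v'$ gives a loop contiguous to~$\alpha$, namely~$\beta$ with one entry repeated. Changing consecutive entries $v',v',v''$ to $v',v'',v''$ also turns a loop into a contiguous one. Hence the repetition can be moved to the end, and we reach~$\beta o$, which is close to~$\beta$.
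\end{proof}

\section{A lattice relation attached to a simplicial complex}\label{S:Terms}

{}From now on, $\Delta$ is a finite connected simplicial complex with base vertex~$o$ and edge-path group~$G$. In this section we shall define our relation and the terms~$\tw(\alpha)$.

The letters $\sigma,\tau$ range over $\ZZ/4\ZZ$, whose elements we call \emph{phases}, and~$\eps$ ranges over $\set{0,1}$. We set $O(0)=O(1)=\set{2,3}$ and $O(2)=O(3)=\set{0,1}$, so that $\tau+2\in O(\tau)$ and $\tau\notin O(\tau)$. Our variables are
\begin{equation}\label{Eq:Var}
\ty\,,\quad\tp\,,\quad\td_1,\dots,\td_{n-2}\,,\quad
\te_{\tau,v,w}\ \ ((v,w)\text{ an edge})\,,\quad
\tk_{\tau,v,\eps}\ \ (v\text{ a vertex})\,.
\end{equation}
We define terms $\tx_{\tau,v,\eps}$, together with the abbreviations $\tx_{\tau,v}=\tx_{\tau,v,0}\vee\tx_{\tau,v,1}$ and $\tx_\tau=\bigvee_v\tx_{\tau,v}$, first for $\tau\in\set{2,3}$ and then for $\tau\in\set{0,1}$:
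\[
\tx_{\tau,v,\eps}=\begin{cases}
\tk_{\tau,v,\eps}\wedge\bigwedge_w(\td\vee\te_{\tau,v,w}\vee\ty)\,,&\text{if }\tau\in\set{2,3}\,,\\[2pt]
\tk_{\tau,v,\eps}\wedge\bigwedge_w(\td\vee\te_{\tau,v,w}\vee\tx_2\vee\tx_3)\,,&\text{if }\tau\in\set{0,1}\,.
\end{cases}
\]
Here~$w$ ranges over the vertices such that $(v,w)$ is an edge. Our relation is
\begin{equation}\label{Eq:R}
\ty\leq\tx_0\vee\tx_1\,.\tag{R}
\end{equation}
Set $\ox_\tau=\bigvee_{\sigma\in O(\tau)}\tx_\sigma$. In any lattice, \eqref{Eq:R} implies that
\begin{equation}\label{Eq:Total}
\tx_{\tau,v}\leq\td\vee\te_{\tau,v,w}\vee\ox_\tau\,,\quad\text{for each phase }\tau\text{ and each edge }(v,w)\,.
\end{equation}

Certain meets will vanish in the lattices of Section~\ref{S:Models}. Rather than imposing this by further relations, we gather those meets into error terms.

\begin{definition}\label{D:Error}
For each phase~$\tau$, we denote by~$\tj_\tau$ the join of all the following terms, where $(v,w)$ is an edge:
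\begin{align}
&\tx_\tau\wedge(\td^{(i)}\vee\te_{\tau,v,w}\vee\ox_\tau)&&(1\leq i\leq n-2)\,,\tag{J1}\\
&\tx_\tau\wedge(\td\vee\ox_\tau)\,,\tag{J2}\\
&\tx_\tau\wedge(\td\vee\te_{\tau,v,w}\vee\tx_{\sigma,w'})&&(\sigma\in O(\tau),\ (\sigma,w')\neq(\tau+2,w))\,,\tag{J3}\\
&\tx_{\tau,o,\eps}\wedge(\td\vee\te_{\tau,o,o}\vee\tx_{\tau+2,o,1-\eps})\,.\tag{J4}
\end{align}
We denote by~$\tz$ the join of all the following terms, where $\sigma,\tau$ are phases and $(v,w)$ is an edge:
\begin{align}
&\tp\wedge(\td^{(i)}\vee\te_{\tau,v,w}\vee\tx_0\vee\tx_1\vee\tx_2\vee\tx_3)&&(1\leq i\leq n-2)\,,\tag{Z1}\\
&\tp\wedge(\td\vee\tx_\sigma\vee\tj_\tau)\,,\tag{Z2}\\
&\tp\wedge(\td\vee\te_{\tau,v,w}\vee\tx_{\tau+2})\,,\tag{Z3}\\
&\tp\wedge(\td\vee\te_{\tau,v,w}\vee\tx_{\tau+1,v'})&&(\set{v,w,v'}\in\Delta)\,,\tag{Z4}\\
&\tp\wedge(\td\vee\tx_{\tau,o,\eps}\vee\tx_{\tau+1,o,1-\eps})\,.\tag{Z5}
\end{align}
\end{definition}

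\begin{definition}\label{D:Walk}
Let $\alpha=(v_0,\dots,v_m)$ be a walk ending at~$o$. We define terms $\ttt^\eps_\tau(\alpha)$ by induction on~$m$. If $m=0$, then $\ttt^\eps_\tau(\alpha)=\tx_{\tau,o,\eps}$. Otherwise, with $\alpha'=(v_1,\dots,v_m)$,
\begin{equation}\label{Eq:t}
\ttt^\eps_\tau(\alpha)=\tx_{\tau,v_0}\wedge
\bigl(\td\vee\te_{\tau,v_0,v_1}\vee\ttt^\eps_{\tau+2}(\alpha')\vee\tj_{\tau+2}\bigr)\,.
\end{equation}
Finally, we set $\ts_\tau=\tx_{\tau,o,0}$ and, for each loop~$\alpha$,
\[
\tw(\alpha)=\tz\vee\Bigl(\tp\wedge\bigl(\td\vee(\ts_0\wedge\ttt^0_0(\alpha))\vee\ts_1\bigr)\Bigr)\,.
\]
\end{definition}

Observe that every lattice satisfies $\tj_\tau\leq\tx_\tau$ and $\ttt^\eps_\tau(\alpha)\leq\tx_{\tau,v_0}\leq\tx_\tau$.

\section{Equivalent loops have the same value}\label{S:Inv}

Throughout this section we fix an $n$-distributive lattice~$L$ and an assignment of the variables~\eqref{Eq:Var} in~$L$ that satisfies~\eqref{Eq:R}. We identify each term with its value. We shall prove that~$\tw(\alpha)$ depends only on~$[\alpha]$.

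\begin{lemma}\label{L:Step}
Let $(v,w)$ be an edge, let $s\leq\tx_{\tau,v}$, and let $b_0,b_1\leq\tx_{\tau+2}$ be such that $\tx_{\tau+2,w}\leq b_0\vee b_1$. Then
\[
s\leq\bigl(s\wedge(\td\vee\te_{\tau,v,w}\vee b_0)\bigr)\vee
\bigl(s\wedge(\td\vee\te_{\tau,v,w}\vee b_1)\bigr)\vee\tj_\tau\,.
\]
\end{lemma}

\begin{proof}
Consider the list consisting of $\te_{\tau,v,w}$, $b_0$, $b_1$, and all the $\tx_{\sigma,w'}$ with $\sigma\in O(\tau)$ and $(\sigma,w')\neq(\tau+2,w)$. Its join is $b=\te_{\tau,v,w}\vee\ox_\tau$, so $s=s\wedge(\td\vee b)$ by~\eqref{Eq:Total}. Expand this meet by Lemma~\ref{L:Pairs}. The joinands indexed by~$i$ lie below~$\tj_\tau$ by~(J1). So does the contribution of a pair not containing~$\te_{\tau,v,w}$, by~(J2), and that of a pair $\te_{\tau,v,w},\tx_{\sigma,w'}$, by~(J3). The two remaining contributions are those in the statement.
\end{proof}

\begin{lemma}\label{L:Split}
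Let $\alpha=(v_0,\dots,v_m)$ be a walk ending at~$o$, with $m\geq1$. The following statements hold.
\begin{enumerate}
\item[(i)] $s\leq(s\wedge\ttt^0_\tau(\alpha))\vee(s\wedge\ttt^1_\tau(\alpha))\vee\tj_\tau$, for each $s\leq\tx_{\tau,v_0}$.
\item[(ii)] $\ttt^\eps_\tau(\alpha)\leq\ttt^\eps_\tau(\alpha o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are proved by induction on~$m$, for all phases at once.

(i). Set $b_\eps=\ttt^\eps_{\tau+2}(\alpha')\vee\tj_{\tau+2}$, so $b_\eps\leq\tx_{\tau+2}$. The inequality $\tx_{\tau+2,v_1}\leq b_0\vee b_1$ holds by definition if $m=1$, and by the induction hypothesis if $m>1$. Now apply Lemma~\ref{L:Step} to the edge $(v_0,v_1)$ and use~\eqref{Eq:t}.

(ii). Apply Lemma~\ref{L:Step} to a phase~$\sigma$, the edge $(o,o)$, the element $s=\tx_{\sigma,o,\eps}$, and the elements $\tx_{\sigma+2,o,0}$ and $\tx_{\sigma+2,o,1}$. Using~(J4), we obtain
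\[
\tx_{\sigma,o,\eps}\leq\bigl(\tx_{\sigma,o,\eps}\wedge(\td\vee\te_{\sigma,o,o}\vee\tx_{\sigma+2,o,\eps})\bigr)\vee\tj_\sigma\leq\ttt^\eps_\sigma(\iota)\vee\tj_\sigma\,.
\]
Hence $\ttt^\eps_{\tau+2}(\alpha')\leq\ttt^\eps_{\tau+2}(\alpha'o)\vee\tj_{\tau+2}$ if $m=1$. For $m>1$ this inequality follows from the induction hypothesis. In both cases, substituting it in~\eqref{Eq:t} gives the conclusion.
\end{proof}

The next lemma is the one in which two loops are traversed in turn.

\begin{lemma}\label{L:Compare}
Let~$\alpha$ and~$\beta$ be close loops. Then $\tp\wedge\bigl(\td\vee\ttt^\eps_0(\alpha)\vee\ttt^{1-\eps}_1(\beta)\bigr)\leq\tz$.
\end{lemma}

\begin{proof}
Call a sequence $(u_0,\dots,u_l)$ of vertices, with $l\geq1$, a \emph{strip} if $u_{l-1}=u_l=o$ and $\set{u_k,u_{k+1},u_{k+2}}\in\Delta$ for $0\leq k\leq l-2$. Then $\xi=(u_0,u_2,\dots)$ and $\eta=(u_1,u_3,\dots)$ are walks ending at~$o$. We claim that
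\begin{equation}\label{Eq:Strip}
\tp\wedge\bigl(\td\vee\ttt^\eps_\tau(\xi)\vee\ttt^{1-\eps}_{\tau+1}(\eta)\bigr)\leq\tz\,,\quad\text{for all }\tau\text{ and }\eps\,.
\end{equation}
We argue by induction on~$l$. For $l=1$ this is~(Z5). Let $l\geq2$, and set
\[
e=\te_{\tau,u_0,u_2}\,,\quad t=\ttt^\eps_{\tau+2}(\xi')\,,\quad j=\tj_{\tau+2}\,,\quad t'=\ttt^{1-\eps}_{\tau+1}(\eta)\,.
\]
By~\eqref{Eq:t}, the left hand side of~\eqref{Eq:Strip} lies below $\tp\wedge(\td\vee e\vee t\vee j\vee t')$, which we expand by Lemma~\ref{L:Pairs}. The joinands indexed by~$i$ lie below~$\tz$ by~(Z1). The six contributions also lie below~$\tz$:
\begin{itemize}
\item for the three pairs taken from $e,t,j$, by~(Z3), because $t\vee j\leq\tx_{\tau+2}$;
\item for the pair $e,t'$, by~(Z4), because $t'\leq\tx_{\tau+1,u_1}$ and $\set{u_0,u_1,u_2}\in\Delta$;
\item for the pair $j,t'$, by~(Z2);
\item for the pair $t',t$, by the induction hypothesis for the strip $(u_1,\dots,u_l)$, with $\tau+1$ and $1-\eps$ in place of~$\tau$ and~$\eps$.
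\end{itemize}
This proves the claim.

By Lemma~\ref{L:Split}(ii), we may assume that $\alpha=(v_0,\dots,v_m)$ and $\beta=(w_0,\dots,w_m)$ are contiguous. Then $(v_0,w_0,v_1,w_1,\dots,v_m,w_m)$ is a strip, and~\eqref{Eq:Strip} applies.
\end{proof}

\begin{theorem}\label{T:Inv}
If $[\alpha]=[\beta]$ in~$G$, then $\tw(\alpha)=\tw(\beta)$ in~$L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Close}, we may assume that~$\alpha$ and~$\beta$ are close. Set $a=\ts_0\wedge\ttt^0_0(\alpha)$ and $b=\ts_1\wedge\ttt^0_1(\beta)$. We claim that
\begin{equation}\label{Eq:LMR}
\tw(\alpha)=\tz\vee\bigl(\tp\wedge(\td\vee a\vee b)\bigr)=\tz\vee\bigl(\tp\wedge(\td\vee\ts_0\vee b)\bigr)\,.
\end{equation}
The middle element clearly lies below the other two. By Lemma~\ref{L:Split}(i),
\[
\tp\wedge(\td\vee a\vee\ts_1)\leq\tp\wedge\bigl(\td\vee a\vee b\vee\ttt^1_1(\beta)\vee\tj_1\bigr)\,.
\]
Expand the right hand side by Lemma~\ref{L:Pairs}. The joinands indexed by~$i$ lie below~$\tz$ by~(Z1). The contribution of the pair $a,\ttt^1_1(\beta)$ lies below~$\tz$ by Lemma~\ref{L:Compare}. By~(Z2), so does the contribution of $a,\tj_1$, and that of any pair taken from the elements $b$, $\ttt^1_1(\beta)$, $\tj_1$, all of which lie below~$\tx_1$. Only the pair $a,b$ remains, which proves the first equality in~\eqref{Eq:LMR}. The second one follows in the same way from $\ts_0\leq a\vee\ttt^1_0(\alpha)\vee\tj_0$, now using Lemma~\ref{L:Compare} with $\eps=1$.

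The last element in~\eqref{Eq:LMR} depends only on~$\beta$. As~$\beta$ is close to itself, that element is also equal to~$\tw(\beta)$.
\end{proof}

For finite lattices we can say more. The argument is the usual one relating finite automata to subgroups of finite index (cf. Anisimov~\cite{Anis71}).

\begin{corollary}\label{C:Finite}
Suppose that~$L$ is finite and that~$[\alpha]$ is trivial in every finite quotient of~$G$. Then $\tw(\alpha)=\tw(\iota)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:Inv}, the rule $\lambda([\xi])=\tw(\xi)$ defines a map $\lambda\colon G\to L$. Let~$G$ act on~$L^G$ by $(g\cdot F)(h)=F(hg)$. For loops~$\xi$ and~$\beta$, it follows from~\eqref{Eq:t} that the value of~$\tw$ at the concatenation~$\xi\beta$ is determined by~$\xi$ and the two elements $\ttt^0_0(\beta)$ and $\ttt^0_2(\beta)$. Hence these two elements determine $[\beta]\cdot\lambda$, and so the orbit of~$\lambda$ has at most~$|L|^2$ elements. By assumption, $[\alpha]$ acts trivially on this finite orbit. Evaluating $[\alpha]\cdot\lambda=\lambda$ at the unit of~$G$ gives the conclusion.
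\end{proof}

\section{Closure spaces that separate loops}\label{S:Models}

In this section we shall establish the converses of Theorem~\ref{T:Inv} and Corollary~\ref{C:Finite}, in the form needed later. Fix a group homomorphism $f\colon G\to H$. For each vertex~$v$, choose a walk~$\gamma_v$ from~$o$ to~$v$, with $\gamma_o=(o)$. For an edge $(v,w)$, let $\varphi(v,w)$ be the image under~$f$ of the class of the loop that follows~$\gamma_v$, then $(v,w)$, then~$\gamma_w$ backwards. Thus
\begin{equation}\label{Eq:Cocycle}
\varphi(v,w)=\varphi(v,v')\varphi(v',w)\,,\quad\text{whenever }\set{v,v',w}\in\Delta\,.
\end{equation}
In particular, $\varphi(v,v)=1$. For a walk~$\alpha$, denote by~$\varphi(\alpha)$ the product of the values of~$\varphi$ on its successive edges. If~$\alpha$ is a loop, then $\varphi(\alpha)=f([\alpha])$.

\begin{definition}\label{D:Space}
The set~$Z_f$ consists of the following distinct points:
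\begin{itemize}
\item a point~$p$, and the elements of a set $D=\set{d_1,\dots,d_{n-2}}$;
\item an \emph{arrow} $e_{\tau,v,w}$ of phase~$\tau$, for each~$\tau$ and each edge $(v,w)$;
\item a \emph{marker} $x_{\tau,v,h}$ of phase~$\tau$, for each~$\tau$, each vertex~$v$, and each $h\in H$.
\end{itemize}
We consider the following \emph{rules}, each with two premises and one conclusion:
\begin{itemize}
\item[(C1)] $e_{\tau,v,w}$ and $x_{\tau+2,w,h\varphi(v,w)}$ yield $x_{\tau,v,h}$;
\item[(C2)] $e_{\tau,v,w}$ and any arrow of phase $\tau+2$ yield $x_{\tau,v,h}$, for each $h\in H$;
\item[(C3)] any arrow or marker of phase~$\tau$ and any arrow of phase $\tau+1$ yield~$p$;
\item[(C4)] $e_{\tau,v,w}$ and $x_{\tau+1,v',h}$ yield~$p$, provided that $\set{v,w,v'}\notin\Delta$;
\item[(C5)] $x_{\tau,v,h}$ and $x_{\tau+1,v',h\varphi(v,v')}$ yield~$p$, for each edge $(v,v')$.
\end{itemize}
Let $S\subseteq Z_f$. If $D\subseteq S$, we denote by~$\cl(S)$ the union of~$S$ with the set of conclusions of all rules whose premises both lie in~$S$. Otherwise, we set $\cl(S)=S$.
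\end{definition}

The rules (C1) and (C5) carry the group. The other three ensure that a single round of rules is enough.

\begin{lemma}\label{L:Closure}
The operator~$\cl$ makes~$Z_f$ an $n$-ary closure space.
\end{lemma}

\begin{proof}
The operator~$\cl$ is extensive and order-preserving, and it fixes~$\es$. Each point of $\cl(S)\setminus S$ is obtained from~$D$ and two further points of~$S$, so from~$n$ points. It remains to prove that~$\cl$ is idempotent. For this we may assume that $D\subseteq S$.

Call the points of $\cl(S)\setminus S$ \emph{new}. Since arrows are never conclusions and~$p$ is never a premise, every new premise is a marker. Furthermore,
\begin{equation}\label{Eq:New}
\text{if there is a new marker of phase }\tau,\text{ then }S\text{ contains an arrow of phase }\tau\,.
\end{equation}
Consider a rule with premises in~$\cl(S)$, at least one of them new. We must prove that its conclusion lies in~$\cl(S)$. The rule cannot be of type~(C2).

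For a rule of type~(C1), the premise of phase $\tau+2$ is new. By~\eqref{Eq:New}, the same conclusion is obtained from~$S$ by~(C2).

For the other types, the conclusion is~$p$ and the premises have phases~$\tau$ and $\tau+1$. By~\eqref{Eq:New}, $S$ contains a point of phase~$\tau$. If the second premise is either an arrow or a new marker, then~$S$ also contains an arrow of phase $\tau+1$, and $p\in\cl(S)$ by~(C3).

In the remaining case, the second premise is a marker in~$S$ and the first premise is new. Hence the rule is of type~(C5), with first premise $x_{\tau,v,h}$ and second premise $x'=x_{\tau+1,v',h\varphi(v,v')}$. Since $x_{\tau,v,h}$ is new, $S$ contains an arrow $e_{\tau,v,w}$ and a point~$q$ which is either an arrow of phase $\tau+2$ or the marker $x_{\tau+2,w,h\varphi(v,w)}$. If $\set{v,w,v'}\notin\Delta$, then $e_{\tau,v,w}$ and~$x'$ yield~$p$ by~(C4). If~$q$ is an arrow, then~$x'$ and~$q$ yield~$p$ by~(C3). Otherwise, $(v',w)$ is an edge and $h\varphi(v,w)=h\varphi(v,v')\varphi(v',w)$ by~\eqref{Eq:Cocycle}, so~$x'$ and~$q$ yield~$p$ by~(C5).
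\end{proof}

Therefore $\Cld Z_f$ is $n$-distributive, and it is finite if~$H$ is finite. We assign to the variables~\eqref{Eq:Var} the values
\begin{gather*}
\tp\mapsto\set{p}\,,\qquad\td_i\mapsto\set{d_i}\,,\qquad\te_{\tau,v,w}\mapsto\set{e_{\tau,v,w}}\,,\\
\tk_{\tau,v,0}\mapsto\set{x_{\tau,v,1}}\,,\qquad\tk_{\tau,v,1}\mapsto\setm{x_{\tau,v,h}}{h\neq1}\,,
\end{gather*}
and we assign to~$\ty$ the closure of the set of all markers of phase~$0$ or~$1$. These sets are closed, as the premises of a rule always have distinct phases.

\begin{proposition}\label{P:Value}
The assignment above satisfies~\eqref{Eq:R}. For each loop~$\alpha$, the value of~$\tw(\alpha)$ is~$\set{p}$ if $f([\alpha])=1$, and it is~$\es$ otherwise.
\end{proposition}

\begin{proof}
By~(C1), $\tx_{\tau,v,\eps}$ has the same value as $\tk_{\tau,v,\eps}$, first for $\tau\in\set{2,3}$ and then for $\tau\in\set{0,1}$. Hence~$\tx_\tau$ is the set of all markers of phase~$\tau$, and~\eqref{Eq:R} holds.

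We show next that the error terms vanish. By Lemma~\ref{L:Closure}, each join occurring in Definition~\ref{D:Error} is computed by one round of rules from the arrows, markers, and points of~$D$ that generate it. In~(J1) and~(Z1) the point~$d_i$ is missing, so no rule is applied. The generating sets in (J2)--(J4) contain no marker of phase~$\tau$ and at most one arrow, so such a marker could only come from~(C1). This rule does not apply in~(J2) and~(J3). In~(J4) it leaves the coordinate~$h$ unchanged, so it yields no point of $\tx_{\tau,o,\eps}$. Thus $\tj_\tau=\es$.

The generating sets in~(Z2) and~(Z3) therefore contain no two points with consecutive phases, so they do not yield~$p$. In~(Z4), rule~(C4) does not apply because $\set{v,w,v'}\in\Delta$, and~(C3) does not apply because $\tau+2\neq\tau$. In~(Z5), rule~(C5) would require two markers with the same coordinate~$h$. Thus $\tz=\es$.

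It now follows from~\eqref{Eq:t} and~(C1), by induction on~$m$, that
\[
\ttt^0_\tau(\alpha)=\setm{x_{\tau,v_0,h}}{h\varphi(\alpha)=1}
\]
for each walk $\alpha=(v_0,\dots,v_m)$ ending at~$o$. So for a loop~$\alpha$, the set $\ts_0\wedge\ttt^0_0(\alpha)$ is $\set{x_{0,o,1}}$ if $f([\alpha])=1$, and it is empty otherwise. Finally, $\ts_1=\set{x_{1,o,1}}$; the points $x_{0,o,1}$ and $x_{1,o,1}$ yield~$p$ by~(C5), while $D\cup\set{x_{1,o,1}}$ is closed.
\end{proof}

\begin{proposition}\label{P:SD}
The lattice $\Cld Z_f$ satisfies~\SD{4}.
\end{proposition}

\begin{proof}
Let $A,B,C$ be closed. Set $W=A\vee(B\wedge C)$ and $Q_k=\tq_k(A,B,C)\cup\tq_k(A,C,B)$, so $Q_{k+1}\subseteq Q_k$. Let $q\in Q_{k+1}\setminus W$, say $q\in\tq_{k+1}(A,B,C)$. Then $q\in B$, so $q\notin A\cup C$, while $q\in\cl(A\cup\tq_k(A,C,B))$. Hence $D\subseteq A\cup Q_k$, and~$q$ is the conclusion of a rule with premises in $A\cup Q_k$.

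In particular, each arrow and each point of~$D$ that belongs to~$Q_1$ belongs to~$W$. Suppose that $Q_3\setminus W$ contains a marker $x=x_{\tau,v,h}$. Then $D\subseteq W$, and~$x$ is obtained from an arrow $e_{\tau,v,w}\in W$ and a point $q\in A\cup Q_2$ of phase $\tau+2$. Since~$W$ is closed, $q\in Q_2\setminus W$. So~$q$ is in turn the conclusion of a rule, one of whose premises is an arrow of phase $\tau+2$ in $A\cup Q_1$, thus in~$W$. By~(C2), $x\in W$, a contradiction.

Hence $Q_3\setminus\set{p}\subseteq W$. Since~$p$ is never a premise, the first paragraph gives $Q_4\subseteq W$.
\end{proof}

\section{From finitely many generators to three}\label{S:Three}

In this section we shall prove that any finite list of closed sets in an $n$-ary closure space can be obtained from three closed sets in a larger one, by means of terms that depend only on the length of the list. Fix an integer $r\geq2$ and set
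\[
\tm_i(\ta,\tb,\tc)=\tq_{2i}(\tc,\ta,\tb)\wedge\tq_{2(r+1-i)}(\tb,\ta,\tc)\,,\quad\text{for }1\leq i\leq r\,.
\]

\begin{lemma}\label{L:Ladder}
There are a finite $2$-ary closure space~$Y$, a partition $Y=A\cup B\cup C$, and distinct points $a_1,\dots,a_r\in A$ and $a'_1,\dots,a'_r\in B$, such that
\begin{enumerate}
\item[(i)] all subsets of~$A$, of~$B$, and of~$C$, and all sets $\set{a_i,a'_k}$, are closed;
\item[(ii)] $\tm_i(A,B,C)=\set{a_i}$ and $\tm_i(B,A,C)=\set{a'_i}$ in $\Cld Y$, for $1\leq i\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$Y_0$ be the disjoint union of
\[
A_0=\set{a_0,\dots,a_{r+1}}\,,\quad B_0=\set{b_0,\dots,b_r,b_*}\,,\quad C_0=\set{c_0,\dots,c_r,c_*}\,,
\]
and consider the two sequences
\[
a_0,b_0,a_1,b_1,\dots,b_r,a_{r+1}\qquad\text{and}\qquad a_{r+1},c_r,a_r,c_{r-1},\dots,c_0,a_0\,.
\]
If $S\subseteq Y_0$ contains both~$b_*$ and~$c_*$, its closure is~$Y_0$. If it contains neither, it is closed. If it contains only~$c_*$ (resp., only~$b_*$), its closure is obtained by adding all the points that come after some point of~$S$ in the first (resp., second) sequence. This makes~$Y_0$ a $2$-ary closure space, in which all subsets of~$A_0$, of~$B_0$, and of~$C_0$ are closed.

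For $0\leq k\leq r$ we have
\begin{align*}
B_0\wedge(C_0\vee\set{a_k,\dots,a_{r+1}})&=\set{b_k,\dots,b_r}\,,\\
A_0\wedge(C_0\vee\set{b_k,\dots,b_r})&=\set{a_{k+1},\dots,a_{r+1}}\,.
\end{align*}
Hence $\tq_{2k}(C_0,A_0,B_0)=\set{a_k,\dots,a_{r+1}}$ for $0\leq k\leq r+1$. Symmetrically, $\tq_{2k}(B_0,A_0,C_0)=\set{a_0,\dots,a_{r+1-k}}$. Therefore $\tm_i(A_0,B_0,C_0)=\set{a_i}$. On the other hand, $C_0\wedge(A_0\vee B_0)=\set{c_0,\dots,c_r}$, and the union of this set with~$A_0$ is closed. Hence
\[
\tm_i(B_0,A_0,C_0)\subseteq\tq_2(A_0,B_0,C_0)=\es\,.
\]
Let~$Y$ be the disjoint union of~$Y_0$ and a copy~$Y'_0$, closures being computed separately in each part. The sets $A=A_0\cup B'_0$, $B=B_0\cup A'_0$, and $C=C_0\cup C'_0$ are as required.
\end{proof}

Abbreviate $\tm_i=\tm_i(\ta,\tb,\tc)$ and $\tm'_i=\tm_i(\tb,\ta,\tc)$, and define ternary terms by
\[
\tg_i=(\tm_i\vee\tm'_i)\wedge(\tm_1\vee\tm'_2)\wedge(\tm_2\vee\tm'_1)\,,\quad\text{for }1\leq i\leq r\,.
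\]

\begin{proposition}\label{P:Three}
Let $F_1,\dots,F_r$ be closed subsets of an $n$-ary closure space~$Z$. Then there are an $n$-ary closure space~$X$, finite if~$Z$ is finite, and $A,B,C\in\Cld X$, such that $\Cld Z$ is a sublattice of $\Cld X$ and $\tg_i(A,B,C)=F_i$ for $1\leq i\leq r$.
\end{proposition}

\begin{proof}
Let~$X$ be the disjoint union of~$Z$ and the space~$Y$ of Lemma~\ref{L:Ladder}. Call a pair $\set{s,t}\subseteq X$ \emph{wild} in the following two cases:
\begin{itemize}
\item $s$ and~$t$ lie in distinct blocks among $A,B,C$, and $\set{s,t}$ is none of the pairs $\set{a_i,a'_i}$ with $1\leq i\leq r$;
\item $s\in Y$ and $t\in Z$, and there is no~$i$ such that $s\in\set{a_i,a'_i}$ and $t\in F_i$.
\end{itemize}
Each $S\subseteq X$ is of exactly one of the following three kinds, and we define $S^*\subseteq Z$ accordingly.
\begin{enumerate}
\item[(1)] $S$ contains a wild pair. We set $S^*=Z$.
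\item[(2)] $S$ contains no wild pair, and it contains $\set{a_i,a'_i}$ for some~$i$ with $1\leq i\leq r$. Then $S\cap Y=\set{a_i,a'_i}$ and $S\cap Z\subseteq F_i$. We set $S^*=F_i$.
\item[(3)] Neither of the above holds. Then $S\cap Y$ is contained in one block. We set $S^*=\cl_Z(S\cap Z)$.
\end{enumerate}
Define $\cl_X(S)=\cl_Y(S\cap Y)\cup S^*$. This operator is extensive and fixes~$\es$. It is order-preserving, because the kind of a set cannot increase when the set grows, and because each~$F_i$ is closed.

Let us verify idempotence. This is clear for the first kind. For the second kind, $\cl_X(S)=\set{a_i,a'_i}\cup F_i$ is again of the second kind. For the third kind, $\cl_X(S)=(S\cap Y)\cup\cl_Z(S\cap Z)$. If $S\cap Z=\es$, this is~$S$. Otherwise, each $s\in S\cap Y$ belongs to some $\set{a_i,a'_i}$ with $S\cap Z\subseteq F_i$, and then $\cl_Z(S\cap Z)\subseteq F_i$. So $\cl_X(S)$ is again of the third kind. In all cases, $\cl_X(S)$ is its own closure.

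Each point of $\cl_X(S)$ comes from at most two points of $S\cap Y$, or from a wild pair, or from at most~$n$ points of $S\cap Z$. Hence~$X$ is $n$-ary. The sets $A,B,C$ are closed in~$X$. The operators~$\cl_X$ and~$\cl_Z$ agree on subsets of~$Z$, so $\Cld Z$ is a sublattice of $\Cld X$.

The map $S\mapsto S\cap Y$ is a lattice homomorphism from $\Cld X$ to $\Cld Y$. The values of~$\tm_i$ and~$\tm'_i$ at $(A,B,C)$ in $\Cld X$ are contained in~$A$ and~$B$, respectively, hence in~$Y$. So they are still $\set{a_i}$ and~$\set{a'_i}$. It follows that
\[
\tg_i(A,B,C)=(\set{a_i,a'_i}\cup F_i)\cap(\set{a_1,a'_2}\cup Z)\cap(\set{a_2,a'_1}\cup Z)=F_i\,.\qedhere
\]
\end{proof}

Although we shall not need it, we record the following consequence.

\begin{corollary}\label{C:Three}
Every finitely generated $n$-distributive lattice~$L$ embeds into a three-generated $n$-distributive lattice, which can be taken finite if~$L$ is finite.
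\end{corollary}

\begin{proof}
By Santocanale and Wehrung~\cite{SaWe13}, $L$ embeds into an $n$-distributive algebraic lattice~$\overline{L}$ in which every element is a join of completely join-irreducible elements. If~$L$ is finite, take $\overline{L}=L$. Let~$Z$ be the set of completely join-irreducible elements of~$\overline{L}$, with $\cl_Z(S)=\setm{q\in Z}{q\leq\bigvee S}$. Then $\overline{L}\cong\Cld Z$. The elements of~$Z$ are compact and join-irreducible, so~$Z$ is $n$-ary by the first sentence of the proof of Lemma~\ref{L:Pairs}. Apply Proposition~\ref{P:Three} to the images of the generators of~$L$.
\end{proof}

\section{A three-generated lattice with unsolvable word problem}\label{S:Main}

We can now assemble the results of the preceding sections.

\begin{theorem}\label{T:Main}
For every $n\geq2$, there are lattice terms~$\tu$ and~$\tv$ in three variables such that both of the following sets are undecidable:
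\begin{enumerate}
\item[(i)] the set of equations, in those variables, that follow from $\tu\leq\tv$ in all $n$-distributive lattices;
\item[(ii)] the set of equations, in those variables, that follow from $\tu\leq\tv$ in all finite $n$-distributive lattices.
\end{enumerate}
In particular, the lattice presented in~$\cD_n$ by three generators and the single relation $\tu\leq\tv$ has unsolvable word problem.
\end{theorem}

\begin{proof}
Let~$G$ be any finitely presented group, and choose~$\Delta$ by~(G1). Let~$r$ be the number of variables in~\eqref{Eq:Var}, and substitute $\tg_1,\dots,\tg_r$ for them. This turns~\eqref{Eq:R} into a relation $\tu\leq\tv$ in three variables, and~$\tw(\alpha)$ into a ternary term~$\tw^*(\alpha)$. We claim that for each loop~$\alpha$, the equation
\begin{equation}\label{Eq:Query}
\tw^*(\alpha)=\tw^*(\iota)
\end{equation}
follows from $\tu\leq\tv$ in~$\cD_n$ if and only if $[\alpha]=1$, and that it follows from $\tu\leq\tv$ in the finite members of~$\cD_n$ if and only if~$[\alpha]$ is trivial in every finite quotient of~$G$.

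The two ``if'' parts follow from Theorem~\ref{T:Inv} and Corollary~\ref{C:Finite}. Conversely, let $f\colon G\to H$ be a homomorphism with $f([\alpha])\neq1$; we take the identity map in the first case, and we take~$H$ finite in the second. By Proposition~\ref{P:Value}, some assignment in $\Cld Z_f$ satisfies~\eqref{Eq:R} and gives distinct values to~$\tw(\alpha)$ and~$\tw(\iota)$. Apply Proposition~\ref{P:Three} to the~$r$ closed sets of this assignment. We obtain three elements of an $n$-distributive lattice, finite if~$H$ is finite, that satisfy $\tu\leq\tv$ but not~\eqref{Eq:Query}. This proves the claim.

Now take for~$G$ the direct product of groups given by~(G2) and~(G3). Each factor is a retract of~$G$, so~$G$ has both undecidability properties. Fix a loop for each generator of~$G$ and for its inverse. Then a word in the generators can be converted effectively into a loop~$\alpha$ representing it, and hence into the equation~\eqref{Eq:Query}. The theorem follows from the claim.
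\end{proof}

\begin{corollary}\label{C:Quasi}
Let $n\geq2$. Some quasi-identity with three variables and one premise holds in all finite $n$-distributive lattices but fails in~$\cD_n$. Furthermore, the quasivariety generated by the finite $n$-distributive lattices has no recursive first-order axiomatization.
\end{corollary}

\begin{proof}
The quasi-identities that fail in some finite $n$-distributive lattice form a recursively enumerable set. Hence the set in Theorem~\ref{T:Main}(ii) is not recursively enumerable. By the Completeness Theorem, it would be recursively enumerable if it coincided with the set in Theorem~\ref{T:Main}(i), or if the quasivariety had a recursive axiomatization.
\end{proof}

If we omit the substitution of the terms~$\tg_i$, then the proof of Theorem~\ref{T:Main}(i) uses only the lattices $\Cld Z_f$ as counterexamples. By Proposition~\ref{P:SD}, we obtain the following.

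\begin{corollary}\label{C:SD}
Let $n\geq2$, and let~$\mathcal{V}$ be a subvariety of~$\cD_n$ that contains every $n$-distributive lattice satisfying~\SD{4}. Then some lattice presented in~$\mathcal{V}$ by finitely many generators and one relation has unsolvable word problem. In particular, this holds for the join-semidistributive variety defined by $2$-distributivity and~\SD{4}.
\end{corollary}

\section{Open problems}\label{S:Pbs}

Our relation depends on~$n$, through the variables~$\td_i$, and our argument makes no use of the dual of~\eqref{Eq:Dn}. This suggests the following questions.
\begin{itemize}
\item[(1)] Does every variety between~$\cD_2$ and~$\cD_n$ have a finitely presented member with unsolvable word problem?
\item[(2)] Given~$n$, is there an~$N$ such that every quasi-identity that holds in all finite $N$-distributive lattices holds in~$\cD_n$? By Corollary~\ref{C:Quasi}, $N=n$ is impossible.
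\item[(3)] Is the word problem solvable for the variety of all lattices that are both $n$-distributive and dually $n$-distributive?
\item[(4)] Is the word problem solvable for the variety defined by~\SD{k} alone?
\end{itemize}

\end{document}
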